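\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{{\vert{#1}\rangle}}
\newcommand{\bra}[1]{{\langle{#1}\vert}}
\newcommand{\calh}{{\cal H}}
\newcommand{\calm}{{\cal M}}
\newcommand{\cala}{{\cal A}}
\newcommand{\calf}{{\cal F}}
\newcommand{\calc}{{\cal C}}
\newcommand{\cald}{{\cal D}}
\newcommand{\LL}{{\mathfrak L}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\head}[1]{\par\medskip\noindent{\bfseries #1}\quad}
\newcommand{\pf}{\par\smallskip\noindent{\itshape Proof.}\ }
\newcommand{\fin}{\hfill$\Box$\par\medskip}

\begin{document}

\title{\sl Holonomy Groups of the Optical Holonomic \\
           Quantum Computer on All Energy Levels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle\thispagestyle{empty}

\begin{abstract}
We determine the holonomy group of the optical Holonomic Quantum Computer
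for any number $n\ge2$ of modes and on every eigenspace of the Kerr
Hamiltonian, with or without displacers. As consequences we list the
degenerate levels with irreducible connection, obtain the full unitary group
on a space of the largest possible dimension $2\cdot n!$, and show that the
dimension of the holonomy group is bounded over the levels only when $n=2$.
\end{abstract}

\newpage

\section{Introduction}

A quantum computer needs a large supply of unitary gates, and Gauge Theory
offers a geometric way to produce them. When a degenerate Hamiltonian is
carried slowly around a loop, each eigenspace returns rotated by a holonomy
\cite{WZ}. Zanardi and Rasetti \cite{ZR} proposed to compute with these
rotations. The holonomy group is then the set of all available gates.

In the optical model of \cite{ZR} and of Pachos and Chountasis \cite{PC}, the
degeneracy comes from a Kerr medium and the controls are beam splitters,
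squeezers and displacers. Fujii \cite{KF1} calculated the curvature for one
beam splitter and one two-mode squeezer on the ground level of two modes, and
gave the holonomy group as $SU(2)\times U(1)$. Lucarelli \cite{DL1} included
the covariant derivatives of the curvature and corrected the holonomy algebra
to $su(2)\oplus su(2)\oplus u(1)$. Together with one-mode controls this gives
universality on the ground level, see \cite{PC} and \cite{DL2}. Larger
families were introduced in \cite{KF2}, \cite{KF3} and \cite{KF4}, and the
last paper asks whether they are irreducible.

Much less is known above the ground level. The furthest result that we know is
that of Pinske, Burgtorf and Scheel \cite{PBS}. For two modes they examined
the levels with up to $50$ photons, using covariant derivatives up to third
order, and found no group larger than $U(4)$. They also argued on intuitive
grounds that, for fixed controls, the dimension of the holonomy group cannot
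keep growing with the particle number, and they called the number at which the
maximum is reached the particle-number threshold.

In this paper we find the holonomy group itself for all numbers of modes and
all levels (Theorem 8). It is a product of a torus and of special unitary
groups, one for each ``cluster'' of consecutive photon numbers. The families
of \cite{KF1}, \cite{KF2}, \cite{KF3} and \cite{KF4} are all covered. It
follows that the bound observed in \cite{PBS} holds on every level of two
modes, while for three or more modes no finite threshold exists. We also
classify the irreducible levels, and show that $n$ modes carry a universal
register of dimension $2\cdot n!$, against $2^n$ on the ground level.

Two ideas are taken from earlier work. Loops on which the components of the
connection commute are used in \cite{PC}, see also \cite{DL2}. Commutators of
hopping terms, which give a hopping controlled by a third site, are used by
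Marvian \cite{IM1} and by Bai and Marvian \cite{BM} to obtain the special
unitary group of each charge sector of a system of qubits. See \cite{IM2} for
general abelian symmetries. In our case a level breaks into many tensor
products which may share factors, and the main work is to show that all the
distinct factors are controlled independently.

\section{Mathematical Foundation of Quantum Holonomy on an Eigenspace}

Let $H_0$ be a Hamiltonian on a Hilbert space $\calh$, let $F$ be a finite
dimensional eigenspace and let $P$ be the projector onto $F$. For an operator
$X$ we write
\[
  \widehat X\equiv PXP\vert_F .
\]
We omit the hat when $X$ commutes with $P$.

Consider an isospectral family $H_\lambda=W(\lambda)H_0W(\lambda)^{-1}$ with
$\lambda\in\calm=\C^m$ and $W(0)={\rm id}$. The projector
$W(\lambda)PW(\lambda)^{-1}$ maps $\calm$ to a Grassmann manifold. The
pullback of the universal bundle has the connection and curvature forms
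\begin{equation}
  \cala=\widehat\theta,\quad \theta\equiv W^{-1}dW,\qquad
  \calf=d\cala+\cala\wedge\cala ,
\end{equation}
see \cite{KF1}. Since $d\theta=-\theta\wedge\theta$, we have
\begin{equation}\label{eq:curv}
  \calf=\widehat\theta\wedge\widehat\theta-\widehat{\theta\wedge\theta}.
\end{equation}
Below, $W$ is a product of exponentials of polynomials of degree at most two in
creation and annihilation operators. These act smoothly on the Schwartz space,
which contains $F$, and operator identities are understood on that space.

The parallel transport $\Gamma(\gamma)$ along a piecewise smooth path $\gamma$
solves $\dot\Gamma=-\cala(\dot\gamma)\Gamma$ with initial value $1$. The
transports around loops at $0$ form the holonomy group $\Hol(\cala)$. As in
\cite{KF1}, $\cala$ is called irreducible when $\Hol(\cala)=U(F)$.

Because $\calm$ is simply connected, $\Hol(\cala)$ is a connected Lie subgroup
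of $U(F)$. Let $\LL\subset{\rm End}\,F$ be the complexification of its Lie
algebra. It is closed under $X\mapsto X^\dagger$. We use three standard facts,
see \cite{KN}.
\begin{itemize}
\item[(H1)] An anti-hermitian $X$ lies in $\LL$ if and only if
  $e^{tX}\in\Hol(\cala)$ for all real $t$.
\item[(H2)] (Ambrose--Singer) If $\gamma$ goes from $0$ to $\lambda$, then
  $\Gamma(\gamma)^{-1}\calf_\lambda\Gamma(\gamma)$ takes values in $\LL$.
\item[(H3)] If $\cala$ takes values in the Lie algebra of a Lie subgroup $G$,
  then $\Hol(\cala)\subset G$.
\end{itemize}

\section{Holonomic Quantum Computation on All Levels}

Take $n\ge2$ oscillators with $[a_i,a_j^\dagger]=\delta_{ij}$ and
$N_i=a_i^\dagger a_i$, and the Kerr Hamiltonian
\begin{equation}
  H_0=\hbar{\rm X}\sum_{i=1}^nN_i(N_i-1),\qquad {\rm X}\neq0 .
\end{equation}
The Fock basis $\ket x$ is labelled by \emph{words} $x=(x_1,\dots,x_n)$ of
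nonnegative integers. The eigenspace of the eigenvalue $2\hbar{\rm X}E$ is
\begin{equation}
  F_E={\rm Vect}\{\ket x\mid x\in\Omega_E\},\qquad
  \Omega_E=\Big\{x\ \Big|\ \sum_i\binom{x_i}2=E\Big\}.
\end{equation}
We fix a level $E$ with $\Omega_E\ne\emptyset$ and write $\cala_E$ for its
connection. The controls are, for $i\neq j$,
\begin{equation}\label{eq:controls}
\begin{aligned}
  U_{ij}(\xi)&=e^{\xi a_i^\dagger a_j-\bar\xi a_j^\dagger a_i}, &\qquad
  V_{ij}(\zeta)&=e^{\zeta a_i^\dagger a_j^\dagger-\bar\zeta a_ja_i},\\
  D_i(\alpha)&=e^{\alpha a_i^\dagger-\bar\alpha a_i}, &
  S_i(\beta)&=e^{(\beta a_i^{\dagger2}-\bar\beta a_i^2)/2}.
\end{aligned}
\end{equation}
The order of the indices $i,j$ matters only up to a change of parameter.

\head{Definition} Let $W$ be an ordered product of factors of the form
(\ref{eq:controls}), each with its own complex parameter. We call $W$
\emph{admissible} if the following hold.
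\begin{itemize}
\item[(A1)] Every factor $U_{ij}$ has a factor $V_{ij}$ somewhere on its right.
\item[(A2)] Any two modes are, in one order or the other, the ends of a
  sequence of distinct modes $i_0,\dots,i_r$ such that factors
  $U_{i_0i_1},\dots,U_{i_{r-1}i_r}$ occur in $W$ from left to right, not
  necessarily side by side.
\end{itemize}
We treat two cases in parallel and attach a number $\nu$ to each:
\[
\begin{array}{lll}
  {\rm [Q]} & \mbox{$W$ contains no displacer}, & \nu=2,\\
  {\rm [D]} & \mbox{$W$ contains $D_i$ for every $i$}, & \nu=1.
\end{array}
\]
Factors $S_i$ may be present or absent in both cases.
\medskip

The family $U_{12}V_{12}$ of \cite{KF1}, the family
$U_{1n}\cdots U_{n-1,n}V_{1n}\cdots V_{n-1,n}$ of \cite{KF2} and the chain
$U_{12}V_{12}U_{23}V_{23}\cdots U_{n-1,n}V_{n-1,n}$ are admissible of type [Q].
The family $\big(\prod_{j<n}D_jS_jU_{jn}V_{jn}\big)D_nS_n$ of \cite{KF3} (for
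$n=2$) and \cite{KF4} is admissible of type [D].

We first compress the generators to $F_E$. Let $\sigma_k^{(i)}$ and
$p_k^{(i)}$ denote $\ket k\bra{k-1}$ and $\ket k\bra k$ acting on the mode $i$.
By a \emph{move} we mean one of the operators
\begin{equation}
  t^k_{ij}=\sigma_k^{(i)}\sigma_k^{(j)\dagger}\quad(k\ge1),\qquad
  s_{ij}=\sigma_1^{(i)}\sigma_1^{(j)},\qquad
  u_i=\sigma_1^{(i)},
\end{equation}
where $i\ne j$, and where $u_i$ counts as a move only in case [D]. They change
the entries of a word by $(k-1,k)\to(k,k-1)$, $(0,0)\to(1,1)$ and $0\to1$
respectively. All of them commute with $H_0$.

\head{Lemma 1} For $i\neq j$ we have
\begin{equation}
  \widehat{a_i^\dagger}=u_i,\qquad
  \widehat{a_i^{\dagger2}}=0,\qquad
  \widehat{a_i^\dagger a_j^\dagger}=s_{ij},\qquad
  \widehat{a_i^\dagger a_j}=T_{ij}\equiv\sum_{k\ge1}k\,t^k_{ij}.
\end{equation}
\pf Acting on $\ket x$, the four operators change $E$ by $x_i$, $2x_i+1$,
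$x_i+x_j$ and $x_i-x_j+1$ respectively. The compression keeps the terms for
which the change is zero. In the last case this means $(x_i,x_j)=(k-1,k)$, and
the matrix element is $\sqrt k\sqrt k$. \fin

The moves split $\Omega_E$ into pieces, an instance of what is called Hilbert
space fragmentation \cite{MBR}. We now describe the pieces.

\head{Definition} For a word $x$, let $\Val(x)$ be the set of its entries, with
$1$ adjoined if at least $\nu$ entries are $0$. Split $\Val(x)$ into maximal
runs of consecutive integers. For a run $J$ put $I=\{i\mid x_i\in J\}$. The
corresponding \emph{cluster} of $x$ is the set $c$ of all words $y$ on the
modes $I$ such that
\begin{itemize}
\item each $v\ge2$ occurs in $y$ as often as in $x\vert_I$, and
\item in case [Q], the numbers of $1$'s in $y$ and in $x\vert_I$ have the same
  parity.
\end{itemize}
The set $I$ is part of the data of $c$. We put
$V_c={\rm Vect}\{\ket y\mid y\in c\}$. If $c_1,\dots,c_r$ are the clusters of
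$x$, the set $c_1\times\cdots\times c_r\subset\Omega_E$ is called the
\emph{fragment} of $x$. We write $\calc_E$ for the set of all clusters of all
words in $\Omega_E$.
\medskip

For example, in case [D] the fragment of $(3,4,0)$ is
$\{(3,4),(4,3)\}\times\{0,1\}$. The words $(5,3,0)$ and $(3,5,0)$ lie in
different fragments, which share the cluster $\{0,1\}$ on the third mode.

\head{Lemma 2} A move or adjoint of a move which does not annihilate $\ket x$
acts within one cluster of $x$, and the new word has the same clusters as $x$.
Any two words of a cluster are joined by moves and their adjoints within that
cluster. In particular the fragments form a partition of $\Omega_E$.

\pf The move $t^k_{ij}$ exchanges two entries of one run and leaves $\Val$
unchanged. The moves $s_{ij}$ and $u_i$ alter only entries $0$ and $1$, and
$1\in\Val$ both before and after them. So the sets $I$ do not change. The
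multiplicities of the entries $v\geq2$ on each $I$ are preserved, and so is the
parity in case [Q]. This proves the first statement.

Given two words of a cluster, apply $s_{ij}$ or $u_i$ until each has fewer than
$\nu$ zeros. They are then rearrangements of one another, and their values
form a run of consecutive integers. If there is only one value they are equal.
Otherwise regard the entries as labelled tokens, and join two tokens when their
values differ by one. This graph is connected, so the transpositions along its
edges generate all permutations of the tokens. Each of these transpositions is
a move $t^k_{ij}$. \fin

Thus $F_E$ is the direct sum, over the fragments $f$, of the spaces
$\bigotimes_{c\in f}V_c$, where $c\in f$ means that $c$ is a factor of $f$. For
$X\in{\rm End}\,V_c$, let $X^{[c]}$ act as $X\otimes1$ on every fragment with
factor $c$, and as $0$ on the other fragments. Let $M_j$ act on each fragment
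as a scalar, namely the average of $x_j+\frac12$ over that fragment.

\head{Definition} We set
\begin{equation}\label{eq:G}
  G_E=\Big\{e^{i(\varphi_0+\sum_j\varphi_jM_j)}
      \bigoplus_f\bigotimes_{c\in f}g_c\ \Big|\
      g_c\in SU(V_c)\ \,(c\in\calc_E),\ \
      \varphi_0,\dots,\varphi_n\in{\mathbf R}\Big\},
\end{equation}
where $\varphi_0=0$ in case [Q]. Let $\mathfrak z$ be the complex span of
$M_1,\dots,M_n$, together with $1$ in case [D], and put
$\rho_E=\dim\mathfrak z\le n+1$.
\medskip

The $M_j$ have rational eigenvalues, so $G_E$ is a compact connected group. Its
complexified Lie algebra is
\begin{equation}\label{eq:g}
  \mathfrak g=\mathfrak z\oplus\mathfrak s,\qquad
  \mathfrak s=\bigoplus_{c\in\calc_E}sl(V_c)^{[c]}.
\end{equation}
The sums are direct, as one sees by taking partial traces on each fragment. On
a fragment, $N_j+\frac12-M_j$ is the traceless part of $N_j$ on the cluster
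containing the mode $j$. This depends only on that cluster, and hence
\begin{equation}\label{eq:NM}
  N_j+\tfrac12-M_j\in\mathfrak s .
\end{equation}

\head{Proposition 3} For any product $W$ of factors (\ref{eq:controls}),
admissible or not, $\Hol(\cala_E)$ is contained in the group $G_E$ of case [D].
If $W$ has no displacer, it is contained in the group $G_E$ of case [Q].

\pf The operators $a_i^\dagger a_j$ $(i\ne j)$, $a_i^\dagger a_j^\dagger$,
$a_ia_j$ and $N_i+\frac12$ span a Lie algebra. So do the same operators
together with $a_i$, $a_i^\dagger$ and $1$. The form $\theta$ takes values in
the second algebra, and in the first if there is no displacer. By Lemma 1 the
values of $\cala_E$ are therefore combinations of moves, their adjoints, the
$N_i+\frac12$ and, in case [D], the identity. By Lemma 2 a move $\mu$ equals
$\sum_c(\mu\vert_{V_c})^{[c]}$, summed over the clusters containing its modes.
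Each $\mu\vert_{V_c}$ has zero diagonal, so $\mu\in\mathfrak s$. Now use
(\ref{eq:NM}) and (H3). \fin

We turn to the reverse inclusion. From here on $W$ is admissible.

\head{Lemma 4}
\begin{itemize}
\item[(i)] If $V_{ij}$ is a factor of $W$, then $s_{ij}$ and $N_i+N_j+1$ lie in
  $\LL$.
\item[(ii)] If $D_i$ is a factor of $W$, then $u_i$ and $1$ lie in $\LL$.
\item[(iii)] If $U_{ij}$ is a factor of $W$, then $T_{ij}$ and $N_i-N_j$ lie in
  $\LL$.
\end{itemize}
\pf Put all parameters but one equal to zero, so that $W=e^Z$ with
$Z=zR-\bar zR^\dagger$. Here $R$ is $a_i^\dagger a_j^\dagger$, $a_i^\dagger$ or
$a_i^\dagger a_j$. The operators $R$, $R^\dagger$ and $C=[R,R^\dagger]$ span a
Lie algebra, so $\theta=\omega_1R+\omega_2R^\dagger+\omega_3C$ with scalar
one-forms $\omega_a$. Since $C$ commutes with $P$, (\ref{eq:curv}) gives
\[
  \calf=\Phi\,\omega_1\wedge\omega_2,\qquad
  \Phi\equiv[\widehat R,\widehat R^\dagger]-C .
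\]
At $z=0$ we have $\omega_1\wedge\omega_2=-dz\wedge d\bar z\neq0$. The transport
along the segment from $0$ to $z$ is $e^{-\widehat Z}$. By (H2),
$e^{\widehat Z}\Phi e^{-\widehat Z}\in\LL$ for small $z$. The value and the
$z$-derivative at $0$ give
\begin{equation}\label{eq:Phi}
  \Phi\in\LL,\qquad[\Phi,\widehat R]\in\LL .
\end{equation}

In (i) we have $\Phi=[s_{ij},s_{ij}^\dagger]+N_i+N_j+1$ and
$[\Phi,s_{ij}]=4s_{ij}$. In (ii) we have $\Phi=[u_i,u_i^\dagger]+1$ and
$[\Phi,u_i]=2u_i$. In both cases $\widehat R\in\LL$, and then
$C=[\widehat R,\widehat R^\dagger]-\Phi\in\LL$.

For (iii) use (A1) to restrict the family to $U_{ij}(\tau\xi)V_{ij}(r)$, with
$\xi$ fixed and $\tau,r$ real. From
\begin{equation}\label{eq:bogo}
  V_{ij}(r)^{-1}a_iV_{ij}(r)=a_i\cosh r+a_j^\dagger\sinh r,
\end{equation}
the same formula with $i$ and $j$ exchanged, and Lemma 1, we obtain
\[
  \cala_E=\cosh(2r)\,(\xi T_{ij}-\bar\xi T_{ij}^\dagger)\,d\tau
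          +(s_{ij}-s_{ij}^\dagger)\,dr .
\]
The first component acts only in the subspace where $x_i+x_j$ is odd, and the
second only in the subspace where it is even. So they commute. Take the
rectangle $(0,0)\to(1,0)\to(1,r_0)\to(0,r_0)\to(0,0)$ in the $(\tau,r)$ plane,
with $\cosh(2r_0)=2$. Its holonomy is
$\exp(\xi T_{ij}-\bar\xi T_{ij}^\dagger)$. As $\xi$ is arbitrary,
$T_{ij}\in\LL$ by (H1). Then $C=N_i-N_j\in\LL$ by (\ref{eq:Phi}). \fin

\head{Proposition 5} $\LL$ contains every move and every $N_i+\frac12$.

\pf Each mode belongs to some factor $U_{ij}$ by (A2). So (A1) and Lemma 4 give
$N_i+\frac12\in\LL$. Lemma 4 also gives $u_i\in\LL$ in case [D].

Let $e^Z=U_{ii_1}(\xi)$ be a factor. Let $\Pi$ be the ordered product of some
factors of type $U$ or $V$ on its right, at fixed values of their parameters.
Consider the following loop, in which one parameter at a time runs along a
segment. We switch on $\xi$, switch on the factors of $\Pi$ from left to right,
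switch off $\xi$, and switch off the factors of $\Pi$ from right to left.

When a factor $e^{Z'}$ is switched on while everything on its right is the
identity, the transport is $e^{-\widehat{Z'}}$, whatever stands on its left.
For factors of type $U$ or $V$ this lies in $\Hol(\cala_E)$ by Lemma 4. So the
holonomy of the loop is
\[
  \Gamma^{-1}\exp\big(\widehat{\Pi^{-1}Z\Pi}\big)\,\Gamma\,e^{-\widehat Z}
  \qquad\mbox{with}\quad \Gamma,\ e^{-\widehat Z}\in\Hol(\cala_E).
\]
Since $\xi$ is arbitrary, (H1) shows that the compression of
$\Pi^{-1}a_i^\dagger a_{i_1}\Pi$ lies in $\LL$.

Now take $i=i_0,\dots,i_r=j$ as in (A2). If $r=1$, then $T_{ij},s_{ij}\in\LL$
by Lemma 4, so let $r\ge2$. A beam splitter with parameter $\pi/2$ exchanges
its two modes up to sign. The choice
$\Pi=U_{i_1i_2}(\frac\pi2)\cdots U_{i_{r-1}j}(\frac\pi2)$ therefore gives
$\Pi^{-1}a_i^\dagger a_{i_1}\Pi=\pm a_i^\dagger a_j$, and $T_{ij}\in\LL$. By
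(A1) we may replace the last factor of $\Pi$ by $V_{i_{r-1}j}(1)$. Then
(\ref{eq:bogo}) gives $T_{ii_{r-1}}\cosh1+s_{ij}\sinh1\in\LL$. The first term
is in $\LL$ by what was just shown, so $s_{ij}\in\LL$. As
$T_{ji}=T_{ij}^\dagger$ and $s_{ji}=s_{ij}$, all ordered pairs are covered.

Finally, $t^k_{ij}$ acts only in the subspace where $x_i+x_j=2k-1$. Hence
$K=[T_{ij},T_{ij}^\dagger]\in\LL$ satisfies $[K,t^k_{ij}]=2k^2t^k_{ij}$. These
eigenvalues of ${\rm ad}\,K$ are distinct, and $T_{ij}$ is a finite sum on
$F_E$. So each $t^k_{ij}$ lies in $\LL$. \fin

Next we make a move conditional on the other modes. Every move has the form
$\mu=\sigma_k^{(i)}\kappa$, where $\kappa$ is $\sigma_k^{(j)\dagger}$,
$\sigma_1^{(j)}$ or $1$, and $k=1$ in the last two cases. The modes on which
$\mu$ does not act are called its \emph{spectators}. We identify functions on
$\Omega_E$ with diagonal operators and set
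\[
  \cald(\mu)=\{\chi:\Omega_E\to\C\mid\mu\chi\in\LL\}.
\]

\head{Lemma 6} $\cald(\mu)$ is an algebra with unit. It contains the following
\emph{test functions}, in each of which the upper indices are distinct
spectators of $\mu$:
\[
\begin{array}{ll}
 {\rm(a)} & p_{k-1}^{(l)}\ \mbox{ and }\ p_k^{(l)},\\[3pt]
 {\rm(b)} & p_{k+1}^{(l_1)}p_{k+2}^{(l_2)}\cdots p_{k+r}^{(l_r)}
            \qquad(r\ge1),\\[3pt]
 {\rm(c)} & p_{k-2}^{(l_1)}p_{k-3}^{(l_2)}\cdots p_{k-1-r}^{(l_r)}
            \qquad(1\le r\le k-1),\\[3pt]
 {\rm(d)} & \big(p_{k-2}^{(l_1)}\cdots p_2^{(l_{k-3})}\big)\,
            p_0^{(b_1)}\cdots p_0^{(b_\nu)}\qquad(k\ge3).
\end{array}
\]
The bracket in (d) means $1$ when $k=3$.

\pf We have $1\in\cald(\mu)$ by Proposition 5. The operator $\mu^\dagger\mu$ is
diagonal, $\mu\mu^\dagger\mu=\mu$, and $\mu\chi\mu=0$ for every diagonal
$\chi$. Hence
\[
  \big[[\mu\chi,\mu^\dagger],\mu\chi'\big]=2\mu\chi\chi' ,
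\]
and $\cald(\mu)$ is closed under products.

(a) The operator $\sigma_k^{(l)}\kappa$ is again a move, and
\[
  [t^k_{il},\sigma_k^{(l)}\kappa]=\mu z,\qquad z=p_{k-1}^{(l)}-p_k^{(l)} .
\]
The two functions in (a) are $(z^2\pm z)/2$.

(b), (c) We use induction on $r$, for all moves at once. Put $l=l_1$ and let
$\chi$ be the product with its first factor removed, so that $\chi=1$ if $r=1$.
Put $h=k+1$ for (b) and $h=k-1$ for (c). By induction
$\chi\in\cald(t^h_{il})$, and therefore
\[
  Y\equiv[t^h_{il}\chi,t^h_{li}]
  =\big(p_h^{(i)}p_{h-1}^{(l)}-p_{h-1}^{(i)}p_h^{(l)}\big)\chi\in\LL .
\]
The only mode shared by $Y$ and $\mu$ is $i$, and
$[p_v^{(i)},\sigma_k^{(i)}]=(\delta_{v,k}-\delta_{v,k-1})\sigma_k^{(i)}$. So
$[Y,\mu]=-\mu\,p_{k+1}^{(l)}\chi$ for $h=k+1$, and
$[Y,\mu]=-\mu\,p_{k-2}^{(l)}\chi$ for $h=k-1$.

(d) Let $\chi$ be the bracket and put
$\eta=\sigma_1^{(b_1)}\cdots\sigma_1^{(b_\nu)}$. Then $\eta$ is a move and
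commutes with $\mu\chi$. The function
$\chi\eta\eta^\dagger=\prod_{a=1}^\nu\chi p_1^{(b_a)}$ is a product of
functions of type (c). Thus
\[
  \big[\eta,[\eta^\dagger,\mu\chi\eta\eta^\dagger]\big]
  =\mu\chi(\eta\eta^\dagger-\eta^\dagger\eta)\in\LL .
\]
It follows that $\chi\eta^\dagger\eta\in\cald(\mu)$, and this is the function
(d). \fin

The test functions are enough to recognize the cluster in which a move acts.

\head{Proposition 7} For every $c\in\calc_E$ we have
$sl(V_c)^{[c]}\subset\LL$.

\pf Let $\mu=\sigma_k^{(i)}\kappa$ be a move and let $\mu\ket x\ne0$. Then
$k-1$ and $k$ lie in one run $J$ of $\Val(x)$. We claim that for a spectator
$l$ and an integer $v\geq 0$ the following are equivalent:
\begin{itemize}
\item[(1)] $x_l=v$ and $v\in J$;
\item[(2)] some test function containing the factor $p_v^{(l)}$ equals $1$ at
  $x$.
\end{itemize}
Assume (2). Then $x_l=v$, and every integer between $v$ and $k$ lies in
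$\Val(x)$. For type (d) the value $1$ is supplied by the $\nu$ zeros. This
gives (1).

Assume (1). If $v\in\{k-1,k\}$, use (a). Otherwise recall that the modes of
$\mu$ carry only entries from $\{k-1,k\}$, so every other entry of $x$ sits on
a spectator. If all integers strictly between $v$ and the pair $\{k-1,k\}$ are
entries of $x$, we obtain a test function of type (b) or (c). The only element
of $J$ which can fail to be an entry is $1$. So in the remaining case $v=0$,
$k\ge3$ and $x$ has at least $\nu$ zeros, and we obtain a test function of type
(d). This proves the claim.

Consequently, among the words $x$ with $\mu\ket x\neq0$, the values of the test
functions determine the set $I=\{l\mid x_l\in J\}$ and the word $x\vert_I$.
Hence they also determine the cluster on $I$.

Now let $c\in\calc_E$ be a cluster on the modes $I$, and let $y,y'\in c$ with
$\mu\ket y=\ket{y'}$ for a move $\mu$ within $I$. Let $\chi$ be the indicator
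function of the words $x\in\Omega_E$ which have $c$ as a cluster and satisfy
$x\vert_I=y$. On the finite set where $\mu\ket x\ne0$, it is a function of the
test functions, and so it agrees there with a polynomial in them. By Lemma 6,
\[
  \big(\ket{y'}\bra y\big)^{[c]}=\mu\chi\in\LL .
\]
By Lemma 2 such pairs $y,y'$ are the edges of a connected graph on $c$. The
matrix units along the edges of a connected graph, together with their
adjoints, generate $sl(V_c)$. \fin

We have arrived at the main theorem.

\head{Theorem 8} Let $n\ge2$ and let $W$ be admissible, of type [Q] or [D]. On
every level $E$,
\begin{equation}
  \Hol(\cala_E)=G_E,\qquad
  \dim\Hol(\cala_E)=\rho_E+\sum_{c\in\calc_E}\big(\vert c\vert^2-1\big),
\end{equation}
where $G_E$ is the group (\ref{eq:G}) and $\vert c\vert$ is the number of words
in $c$.

\pf Proposition 7 gives $\mathfrak s\subset\LL$. Proposition 5, Lemma 4 (ii)
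and (\ref{eq:NM}) then give $\mathfrak z\subset\LL$. With Proposition 3 we get
$\LL=\mathfrak g$. Both groups are connected, so they coincide. The dimension
is read off from (\ref{eq:g}). \fin

By Proposition 3, adding further factors (\ref{eq:controls}) to an admissible
family of type [D] never enlarges its holonomy group. We also note that the
eigenvalues of $H_0$ entered only through Lemma 1. So the theorem holds for the
eigenspaces of any $H_0=\sum_ih(N_i)$ with
$0=h(1)-h(0)<h(2)-h(1)<\cdots$.

On the ground level $M_j=1$. There are two clusters in case [Q], the even and
the odd words, and one cluster in case [D].

\head{Corollary 9} We have
\[
\begin{array}{ll}
 {\rm[Q]}&\Hol(\cala_0)=\{g\oplus g'\mid g,g'\in U(2^{n-1}),\
           \det g=\det g'\},\\[3pt]
 {\rm[D]}&\Hol(\cala_0)=U(2^n).
\end{array}
\]

For $n=2$ the first line is the group of the algebra found in \cite{DL1}. For
general $n$ it is the holonomy group of the family of \cite{KF2}. The second
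line answers the question of \cite{KF4}, but it can also be deduced from
\cite{PC} and \cite{DL2} together with the universality of two-qubit gates. The
remaining corollaries concern the excited levels.

\head{Corollary 10} In case [D], the level $E=\binom n3$ contains an invariant
subspace of dimension $2\cdot n!$ on which the holonomies form the whole group
$U(2\cdot n!)$. No level contains a larger invariant subspace on which the
holonomy group acts irreducibly.

\pf Suppose that the words of a cluster $c$ on $I$ have $q$ entries in
$\{0,1\}$ and $m_v$ entries equal to $v\ge2$. Then
\[
  \vert c\vert=\frac{2^q}{q!}\,\frac{\vert I\vert!}{\prod_{v\ge2}m_v!}.
\]
We have $2^q/q!\le2$, and at most one cluster of a fragment has $q>0$. So a
fragment has at most $2\cdot n!$ words. An irreducible invariant subspace
projects injectively into the span of some fragment, and the bound follows. The
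word $(1,1,2,3,\dots,n-1)$ has $E=\binom n3$ and a single cluster, of size
$2\cdot n!$. On its span $G_E$ gives the special unitary group and the
scalars. \fin

This register holds about $n\log_2n$ qubits with at most $\binom n2+1$ photons.
We make no claim about the length of the loops needed for a given gate.

\head{Corollary 11}
\begin{itemize}
\item[(i)] Let $n=2$. In case [D], $\Hol(\cala_E)=U(4)$ for $E=0,1$, and
  \[
    \dim\Hol(\cala_E)=6\delta_E+3\delta'_E+\rho_E\le12
    \qquad\mbox{for }E\ge2 .
  \]
  Here $\delta_E=1$ if $E$ is a triangular number, $\delta'_E=1$ if $E$ is a
  square, and each is $0$ otherwise.
\item[(ii)] Let $n\ge3$. In both cases, $\dim\Hol(\cala_E)\ge r-1$ for
  $E=(9^r-1)/8$, $r\geq1$. In particular the dimension is unbounded.
\end{itemize}
\pf (i) For $E=0,1$ the level is one cluster of four words. For $E\ge2$ there
are only two kinds of cluster with more than one word. One is $\{0,1\}$ on
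either mode, which occurs when $E=\binom v2$. The other is
$\{(m,m+1),(m+1,m)\}$, which occurs when $E=m^2$. Finally $\rho_E\le3$.

(ii) The word $(m,m+1,v,0,\dots,0)$ has $8E+1=8m^2+(2v-1)^2$. Write
$(1+\sqrt{-8})^j=y_j+w_j\sqrt{-8}$. Then $y_j^2+8w_j^2=9^j$, so $y_j$ is odd.
From $w_0=0$, $w_1=1$ and $w_{j+1}=2w_j-9w_{j-1}$ we see that $3\nmid w_j$ for
$j\ge1$. For $1\le j\le r$ the choice
\[
  m=3^{r-j}\vert w_j\vert,\qquad 2v-1=3^{r-j}\vert y_j\vert
\]
gives a word in $\Omega_E$. These $r$ values of $m$ contain different powers of
$3$, so they are distinct, and at least $r-1$ of them are $\ge2$. For each such
$m$, the cluster containing the modes $1$ and $2$ has $\vert c\vert\ge2$, and
all its words contain the entry $m$. These words have at most three entries
$\ge2$, so one cluster serves at most three values of $m$. Each cluster
contributes at least $3$ to the dimension. \fin

For $2E=12,72,162,212$ we have $\rho_E=3$, and (i) gives $9,12,6,3$, in
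agreement with the table of \cite{PBS}. By Proposition 3 the bound $16$ holds
for every two-mode family on every level. This proves the bound which was
checked in \cite{PBS} up to $50$ photons. On the other hand, (ii) shows that
already the three-mode family $U_{12}V_{12}U_{23}V_{23}$ has no finite
particle-number threshold.

To decide irreducibility we use three results from number theory.
\begin{itemize}
\item (Gauss) Every nonnegative integer is a sum of three triangular numbers,
  zero being allowed.
\item (Jacobi) The number of integer solutions of $y^2+w^2=N\geq1$ is four
  times the excess of the divisors $\equiv1$ over the divisors $\equiv3$ modulo
  $4$.
\item (Bateman--Grosswald \cite{BG}, Arno \cite{SA}) The positive integers
  $\equiv3\pmod8$ which are a sum of three squares in only one way, up to order
  and signs, are\footnote{The entry $19$ is omitted in the printed Theorem 8 of
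  \cite{SA}, see \cite{OEIS}. The level concerned, $E=2$, is checked directly
  below.}
  \begin{equation}\label{eq:list}
    3,\ 11,\ 19,\ 35,\ 43,\ 67,\ 91,\ 115,\ 163,\ 235,\ 403,\ 427 .
  \end{equation}
\end{itemize}

\head{Corollary 12} Let $\dim F_E\ge2$. In case [D], $\cala_E$ is irreducible
exactly on the following levels:
\[
\begin{array}{ll}
  n=2:   & E=0,\ \mbox{ or }E=m^2\mbox{ with }4m^2+1\mbox{ prime},\\
  n=3:   & E=0,1,2,4,5,\\
  n=4:   & E=0,1,2,5,\\
  n\ge5: & E=0,1,2.
\end{array}
\]
In case [Q], it is irreducible exactly for $(n,E)=(3,5)$ and for $n=2$,
$E=m^2$ with $m\ge2$ and $4m^2+1$ prime.

\pf Suppose that a word has two clusters, and exchange two entries belonging to
different ones. The larger entry is at least $2$, and its multiplicity on the
modes of its cluster changes. So the new word lies in another fragment. By
Theorem 8, and since $M_j$ is positive, it follows that $\cala_E$ is
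irreducible if and only if $\Omega_E$ is a single cluster. In case [D] this
means that all words of $\Omega_E$ have the same multiset of entries $\ge2$,
and that $\Val(x)$ is a single run. We treat this case first. For $n\ge3$ the
listed levels have this property by inspection, and it remains to exclude the
others.

Let $n\ge4$. By Gauss's theorem $\Omega_E$ contains a word
$(x_1,x_2,x_3,0,\dots,0)$. If it has one cluster, its entries $\ge2$ form one
of the multisets
\[
  \emptyset,\ \{2\},\ \{2,2\},\ \{2,2,2\},\ \{2,3\},\ \{2,2,3\},\
  \{2,3,3\},\ \{2,3,4\},
\]
so that $E=0,1,2,3,4,5,7,10$. For $E=3,4,7,10$ a second multiset is given by
$\{3\}$, $\{2,2,2,2\}$, $\{2,4\}$, $\{5\}$ respectively. For $E=5$ the only
other multiset consists of five $2$'s, and it occurs exactly when $n\ge5$.

Let $n=3$. We have $8E+3=\sum_i(2x_i-1)^2$, and every representation of $8E+3$
by three squares uses odd squares. So $8E+3$ must be in the list
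(\ref{eq:list}). Apart from $E=0,1,2,4,5$ this leaves
$E=8,11,14,20,29,50,53$. These levels contain respectively the words
\[
  (4,2,2),\ (5,2,1),\ (5,3,2),\ (5,5,1),\ (8,2,1),\ (8,7,2),\ (8,6,5),
\]
each of which has two clusters.

Let $n=2$. The levels $E=0,1$ were treated in Corollary 11. For $E\ge2$ the
single cluster must be $\{(m,m+1),(m+1,m)\}$, with $E=m^2$ and $m\ge2$. The
words of this level are the solutions of
$(2x_1-1)^2+(2x_2-1)^2=2(4m^2+1)$. Every divisor of $4m^2+1$ is $\equiv1$
modulo $4$. By Jacobi's theorem the number of words with $x_1,x_2\ge1$ is
therefore the number of divisors of $4m^2+1$, which is two exactly when
$4m^2+1$ is prime. In that case no word has an entry $1$, and hence none has an
entry $0$.

Finally consider case [Q]. If some word has an entry $0$ or $1$, changing that
entry to the other value changes the parity of the number of $1$'s. Then
$\Omega_E$ is not a single cluster. If no word has such an entry, the clusters
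are the same as in case [D]. This selects the stated levels from the list. \fin

In particular, two Kerr modes have infinitely many degenerate levels with
irreducible connection if and only if there are infinitely many primes of the
form $k^2+1$, which is one of Landau's problems.

\end{document}
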